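# A short proof of the Björklund–Kosloff–Vaes theorems on nonsingular Bernoulli actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the four main theorems of Björklund, Kosloff and Vaes on the ergodicity and Krieger type of nonsingular Bernoulli actions. It rests on one recurrence lemma, valid for every conservative action of every countable group, and on Bessel's inequality. No ergodic theorem is used. The proof also removes the hypothesis of strong conservativeness: over any countably infinite group, a nonsingular Bernoulli action whose marginals stay away from 0 and 1 is either dissipative or weakly mixing.

## 1. Results

Let $G$ be a countably infinite group, acting by $(gx)_h=x_{g^{-1}h}$ on
$$(X,\mu)=\prod_{h\in G}(\{0,1\},\mu_h),\qquad p_h:=\mu_h(0)\in(0,1).$$
Assume the action is nonsingular, and put
$$\omega(g,x)=\frac{d\mu(gx)}{d\mu(x)},\qquad \Sigma(x)=\sum_{g\in G}\omega(g,x).$$
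A nonsingular action is *conservative* if $\Sigma=\infty$ a.e., and *dissipative* if $\Sigma<\infty$ a.e. It is *weakly mixing* if its product with every ergodic probability measure preserving (pmp) action is ergodic. It has *stable type* T if all these products have type T.

A set $W\subset G$ is *almost invariant* if $W\triangle gW$ is finite for all $g$. The group has *one end* if every such set is finite or cofinite.

We consider two hypotheses.

* **(U)** There is $\delta>0$ with $p_h\in[\delta,1-\delta]$ for all $h$.
* **(R)** The measure $\mu$ is nonatomic and the right shift is also nonsingular. The second condition is automatic when $G$ is abelian.

**Theorem 1.** *Assume (U) or (R), and that the action is not dissipative.*

*(a) The action is conservative and weakly mixing.*

*(b) Suppose also that $G$ has one end, or is abelian and not locally finite. Then the stable type is*

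* $\mathrm{II}_1$ *if $\sum_h(p_h-\lambda)^2<\infty$ for some $\lambda\in(0,1)$;*
* $\mathrm{III}$ *if $p_h\to0$ or $p_h\to1$;*
* $\mathrm{III}_1$ *in all other cases.*

**Proposition 2.** *The action is conservative if it is strongly conservative in the sense of* [BKV]. *It is also conservative if (U) holds and, with $c_g(h)=p_h-p_{g^{-1}h}$,*
$$\sum_g\exp\big(-\kappa_0\|c_g\|_2^2\big)=\infty,\qquad \kappa_0=\frac1{\delta(1-\delta)}.$$

**Theorem 3.** *The group $G$ has a nonsingular Bernoulli action of type $\mathrm{III}_1$ if and only if $H^1(G,\ell^2(G))\ne0$. The action can then be chosen of stable type $\mathrm{III}_1$.*

These statements contain Theorems A–D of Björklund, Kosloff and Vaes [BKV]:

* Theorem A is Theorem 1(a) for abelian groups, and for strongly conservative actions satisfying (U).
* Theorem B is Theorem 1 for abelian groups that are not locally finite.
* Theorem C is Theorem 1 for one-ended groups under (U), assuming that the series in Proposition 2 diverges with some constant $4\kappa>4\kappa_0$ in place of $\kappa_0$.
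* Theorem D is Theorem 3.

### Previous work

Under (U), conservativeness was shown to imply ergodicity by Kosloff [Ko] for $\mathbb Z$, and weak mixing by Danilenko [Da] for amenable groups. Vaes and Wahl [VW] conjectured Theorem 3. They proved many cases, and the "only if" part for arbitrary base spaces. The amenable case is in [BK].

The proof in [BKV] has two separate branches. One uses Danilenko's ratio ergodic theorem. The other uses strong conservativeness, weak limits of averaging operators and the Choquet–Deny theorem. The proof also invokes results on permutation actions and tail cocycles [AP, SV, DL], and Stallings' theorem.

Berendschot and Vaes [BV] extended this method to general base spaces, keeping a strong recurrence assumption for nonamenable groups. Avraham-Re'em [Av] recast the first branch as a Hopf argument for amenable groups. Berendschot [Be] gave a short proof that conservativeness implies weak mixing for the perturbed marginals $(1-t)\nu+t\mu_h$ with $t<1$. That argument does not cover the given action, $t=1$.

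### What is new

Lemma 4 replaces both branches. Unbounded ratios of marginals are removed by passing to an equivalent product measure. The type is then read off from a single identity, (7), using Bessel's inequality. None of the results just listed is used. To my knowledge, Lemma 4 is new, and so is Theorem 1 for nonamenable groups under (U) alone.

The use of coordinate flips and swaps goes back to [Ko, Da, BK, BKV]. Other borrowed ideas are credited where they occur. I do not reprove the supplementary results of [BKV] on the types of actions of locally finite groups and on $\mathrm{III}_\lambda$ actions of groups with several ends.

### Standard facts

Besides basic measure theory and the usual characterizations of amenability, we use the following.

**Kakutani's theorem** [Ka]. Put $d^2(\nu,\nu')=\sum_i(\sqrt{\nu(i)}-\sqrt{\nu'(i)})^2$. Two product measures with fully supported marginals are equivalent if and only if $\sum_h d^2(\mu_h,\mu'_h)<\infty$. Moreover,
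$$\omega(g,x)=\prod_h\frac{\mu_{gh}(x_h)}{\mu_h(x_h)},\qquad \int\sqrt{\omega(g,\cdot)}\,d\mu=\prod_h\Big(1-\tfrac12d^2(\mu_h,\mu_{gh})\Big).\tag{1}$$

**The Hopf decomposition** [Aa, Chapter 1]. The set $\{\Sigma<\infty\}$ depends only on the measure class. An essentially free action is dissipative if and only if it has a fundamental domain.

Put $v_h=p_h(1-p_h)$. Then $\mu$ is nonatomic if and only if $\sum_h v_h=\infty$, and in that case our action is essentially free. Indeed, for $g\neq e$ we have $\mu(x_h\ne x_{gh})\ge v_h$. These events split into three independent families, so Borel–Cantelli applies.

**Types** [Sc]. An ergodic action is of type III if it has no equivalent $\sigma$-finite invariant measure. It is of type $\mathrm{III}_1$ if and only if its Maharam extension (see §3) is ergodic.

## 2. Simultaneous recurrence

In this section $G\curvearrowright(Z,m)$ is any nonsingular action on a probability space. For a nonsingular automorphism $\varphi$, write $J_\varphi(z)=dm(\varphi z)/dm(z)$, and put $\omega(g,z)=J_g(z)$.

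Call $\varphi$ *tame*, with constant $C$, if $C^{-1}\le J_{g\varphi g^{-1}}\le C$ for all $g\in G$. For such a map, put $\psi=k\varphi k^{-1}$ and apply the chain rule to $g\psi=(g\psi g^{-1})g$ at the point $kz$. This gives
$$C^{-2}\le\frac{\omega(g,k\varphi z)}{\omega(g,kz)}\le C^2\qquad(g,k\in G).\tag{2}$$
In particular, tame maps preserve the set $\{\Sigma<\infty\}$.

**Lemma 4.** *Suppose the action is conservative. Let $\Phi$ be a finite set of tame maps with constant $C$, let $K\subset Z$ be measurable, and put*
$$N(z)=\{k\in G: k\varphi z\in K\text{ for all }\varphi\in\Phi\}.$$
*Then $m\{z:N(z)\text{ is finite}\}\le|\Phi|\,C^9\,m(Z\setminus K)$.*

*Proof.* For a finite set $D\subset G$ containing $e$, define
$$S(z)=\sum_{g\in D}\omega(g,z),\qquad T(z)=\sum_{h\in D}\frac1{S(h^{-1}z)},$$
$$q_z(g,h)=\frac{\omega(g,z)}{S(z)}\cdot\frac1{T(gz)\,S(h^{-1}gz)}.$$
Each $q_z$ is a probability distribution on $D\times D$. Sample $z$ from $m$, and then $(g,h)$ from $q_z$. Put $w=gz$ and $k=h^{-1}g$. We make three observations.

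*The point $kz$ has law $m$.* By change of variables, $(w,g,h)$ has law
$$\frac{dm(w)}{S(g^{-1}w)\,T(w)\,S(h^{-1}w)}.$$
This is symmetric in $g$ and $h$, so $kz=h^{-1}w$ has the same law as $z=g^{-1}w$. Also, $w$ has law $T\,dm$, so $\mathbb E[1/T(w)]=1$.

*The point $k\varphi z$ has law at most $C^9m$.* By (2), each of the four factors of $q_z$ changes by a factor of at most $C^2$ when $z$ is replaced by $\varphi z$. Hence
$$q_z(g,h)\,dm(z)\le C^9\,q_{\varphi z}(g,h)\,dm(\varphi z),$$
and the first observation applies.

*The element $k$ escapes to infinity as $D\uparrow G$.* Fix $k_0\in G$. Given $(z,g)$, at most one $h$ gives $k=k_0$. Its conditional probability is at most $1$ and at most $(T(w)S(k_0z))^{-1}$, hence at most $(T(w)S(k_0z))^{-1/2}$. By Cauchy–Schwarz,
$$\mathbb P(k=k_0)^2\le\mathbb E\frac1{T(w)}\cdot\mathbb E\frac1{S(k_0z)}=\int\frac{dm(z)}{S(k_0z)}\longrightarrow0,$$
because $1\le S\uparrow\infty$ a.e.

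For every finite $E\subset G$, the second observation gives
$$m\{z:N(z)\subset E\}\le\mathbb P(k\in E)+\mathbb P(k\notin N(z))\le \mathbb P(k\in E)+|\Phi|\,C^9m(Z\setminus K).$$
Let $D\uparrow G$, and then $E\uparrow G$. ∎

A step forward followed by a step back also appears in [BKV, Lemma 4.1], where the first step has a fixed distribution on $G$. Weighting that step by $\omega(g,z)$ is what makes ordinary conservativeness sufficient.

## 3. The Hopf argument

We return to Bernoulli actions. Put
$$R_h=\log\frac{\mu_h(1)}{\mu_h(0)}.$$
Write $x^{h:i}$ for $x$ with its $h$-th coordinate set to $i$. The *flip* $\tau_h$ changes that coordinate, and a *swap* exchanges two coordinates. A *local map* is a finite product of flips and swaps. For a local map $\varphi$,
$$\log J_{g\varphi g^{-1}}(gx)=\sum_h\big((\varphi x)_h-x_h\big)R_{gh}.\tag{3}$$

Let $G\curvearrowright(Y,\eta)$ be a pmp action on a Polish probability space. The Maharam extension of $X\times Y$ is
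$$Z=X\times\mathbb R\times Y,\qquad g(x,t,y)=(gx,\ t+\log\omega(g,x),\ gy).$$
Give it the probability measure $m=\mu\times\frac12e^{-|t|}dt\times\eta$. Translation of the real coordinate, written $z\mapsto z+r$, commutes with $G$.

Call $F:Z\to\mathbb C$ *regular* if it is bounded, Borel, $G$-invariant, and $C^2$ in $t$ with both derivatives bounded. By convolution in $t$, every bounded invariant function is an $L^1(m)$-limit of regular ones. Identities involving regular functions are understood to hold for a.e. $(x,y)$ and all $t$.

**Lemma 5.** *Suppose $G\curvearrowright X$ is conservative. Let $F$ be regular and let $\Phi$ be a finite set of tame local maps. For a.e. $(x,y)$ there is a sequence $(g_n)$ in $G$ such that, for every $\varphi\in\Phi$, the limit*
$$r_\varphi=\lim_n\sum_h\big((\varphi x)_h-x_h\big)R_{g_nh}$$
*exists and $F(\varphi x,\,t+\log J_\varphi(x),\,y)=F(x,\,t+r_\varphi,\,y)$ for all $t$.*

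*Proof.* The action on $Z$ is conservative, by a theorem of Maharam and Schmidt [Ma, Sc]. Here is a proof. Its Radon–Nikodym derivatives are at least $\min(1,\omega(g,x))^2$. So it suffices to show that the invariant set $B=\{x:\omega(g,x)\to0\text{ as }g\to\infty\}$ is null. Let $M=\{x\in B:\max_g\omega(g,x)=1\}$. On $B$, the invariant function $n(x)=\sum_g1_M(gx)$ counts the maximizers of $\omega(\cdot,x)$, so $0<n<\infty$. A change of variables gives $\int_M(\Sigma/n)\,d\mu=\mu(B)$. Since $\Sigma=\infty$, the set $M$ is null, and hence so is $B$.

The lifts $\tilde\varphi(x,t,y)=(\varphi x,t+\log J_\varphi(x),y)$ are tame on $Z$. Indeed, lifting commutes with conjugation by $G$, and $|\log J_{\tilde\varphi}|\le2|\log J_\varphi|$.

By Lusin's theorem, there are compact sets $C_j\subset X\times Y$, of measure tending to $1$, on which $(x,y)\mapsto F(x,\cdot,y)\in C(\mathbb R)$ is continuous. Here $C(\mathbb R)$ has the topology of locally uniform convergence. Apply Lemma 4 to the identity and the lifts, with the compact sets
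$$K_j=\{(x,t,y):(x,y)\in C_j,\ |t|\le j\}.$$
For a.e. $z$ we obtain an index $j$ and distinct elements $g_n$ such that all $g_nz$ and $g_n\tilde\varphi z$ lie in $K_j$. Pass to a subsequence along which they all converge, and let $z^*=\lim g_nz$.

The points $g_nz$ and $g_n\tilde\varphi z$ have the same $Y$-coordinate. Their $X$-coordinates eventually agree on any given finite set. Their real coordinates differ by (3). Thus $r_\varphi$ exists and $g_n\tilde\varphi z\to z^*+r_\varphi$. Invariance and continuity now give
$$F(\tilde\varphi z+u)=F(z^*+r_\varphi+u)=F(z+r_\varphi+u)\qquad(u\in\mathbb R).\qquad∎$$

## 4. Elementary facts about product measures

Assume that $\mu$ is nonatomic. If $h\to\infty$ with $R_h$ bounded, then
$$f(x^{h:i},y)\to f(x,y)\ \text{ in }L^1,\qquad\text{for every }f\in L^1(X\times Y).\tag{4}$$
This is clear when $f$ depends on finitely many coordinates of $x$. It extends by density, since the substitution operators have norm at most $1/\mu_h(i)$.

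Put $\nabla_hf(x)=f(x^{h:1})-f(x^{h:0})$. Bessel's inequality for the orthonormal functions $(x_h-\mu_h(1))/\sqrt{v_h}$ reads $\sum_hv_h|\int\nabla_hf\,d\mu|^2\le\|f\|_2^2$. Applying it to $f1_U$, for a cylinder set $U$, gives
$$\sum_hv_h\Big|\int_U\nabla_hf\,d\mu\Big|^2<\infty\qquad(f\in L^2(X)).\tag{5}$$

**Lemma 6.** *(i) If $\mu(A)>0$, then for infinitely many $h$ the set $\{x:x^{h:0}\in A,\ x^{h:1}\in A\}$ has positive measure.*

*(ii) (Aldous–Pitman* [AP]*.) A set $E$ invariant under all swaps is null or conull.*

*Proof.* (i) Choose a cylinder $U$ with $\mu(A\mid U)>2/3$. Since $\sum v_h=\infty$, (5) gives infinitely many $h$, not constrained by $U$, for which the two numbers $\mu(x^{h:i}\in A\mid U)$, $i=0,1$, differ by less than $1/6$. One of them exceeds $2/3$, so both exceed $1/2$.

(ii) Fix $s\in G$ and $i\in\{0,1\}$, and let $A=\{x:x^{s:i}\in E,\ x^{s:1-i}\notin E\}$. If $h\ne s$ and $x^{h:0},x^{h:1}\in A$, then $x^{s:i,\,h:1-i}\in E$, while its swap $x^{s:1-i,\,h:i}$ is not in $E$. By (i), $A$ is null. So $E$ is invariant under all flips, and Kolmogorov's zero–one law applies. ∎

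## 5. Proof of Theorem 1(a)

**Under (U).** By (3), all local maps are tame. So $\{\Sigma<\infty\}$ is invariant under flips, and is null or conull. Hence the action is conservative.

A bounded invariant function on $X\times Y$ is a regular function that does not depend on $t$. By Lemma 5 it is invariant under flips, so it does not depend on $x$. If $Y$ is ergodic, it is constant.

**Under (R).** Let $\sigma$ swap the coordinates $s$ and $sa$, and let $\varepsilon>0$. Define a product measure $\mu'$ by
$$\mu'_h=\sum_{n\in\mathbb Z}b_n\,\mu_{ha^n},\qquad b_n=\frac{e^{-\varepsilon|n|}}{\sum_{j\in\mathbb Z} e^{-\varepsilon|j|}}.$$
By convexity of $d^2$ in its second argument, the triangle inequality in $\ell^2$, and (R),
$$\sum_hd^2(\mu_h,\mu'_h)\le\sum_nb_n\sum_hd^2(\mu_h,\mu_{ha^n})\le\sum_nb_nn^2\sum_hd^2(\mu_h,\mu_{ha})<\infty.$$
So $\mu'\sim\mu$. Moreover $e^{-\varepsilon}\mu'_h\le\mu'_{ha}\le e^\varepsilon\mu'_h$, which gives $|R'_{ha}-R'_h|\le2\varepsilon$ for all $h$. By (3), $\sigma$ is tame for $\mu'$.

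It follows that $\{\Sigma<\infty\}$ is invariant under every swap. By Lemma 6(ii), the action is conservative.

Now let $F$ be regular. The map $(x,t,y)\mapsto(x,t+\log\frac{d\mu'}{d\mu}(x),y)$ identifies the Maharam extensions for $\mu$ and $\mu'$. It also identifies the two lifts of $\sigma$, and it commutes with translations. So Lemma 5, applied to $\mu'$, gives
$$|F\circ\tilde\sigma-F|\le2\varepsilon\|\partial_tF\|_\infty.$$
Since $\varepsilon$ is arbitrary, $F\circ\tilde\sigma=F$. Explicitly,
$$F(x^{s:1,\,h:0},\,t+R_s,\,y)=F(x^{s:0,\,h:1},\,t+R_h,\,y)\qquad(s\ne h).\tag{6}$$
If $F$ does not depend on $t$, then by (6) and Lemma 6(ii) it does not depend on $x$. This proves weak mixing. ∎

## 6. The type

In this section we assume the hypotheses of Theorem 1(a), and that $Y$ is ergodic. Let $L\subset\mathbb R$ be the set of finite limit values of $R_h$ as $h\to\infty$.

**Lemma 7.** *If $L\ne\emptyset$ and $F$ is real and regular, there is $\rho\in\mathbb R$ such that*
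$$F(x^{s:1},\,t+R_s,\,y)=F(x^{s:0},\,t+\rho,\,y)\qquad\text{for all }s\in G.\tag{7}$$

*Proof.* Under (R), take $\rho\in L$, let $h\to\infty$ in (6) with $R_h\to\rho$, and use (4).

Under (U), let $P(x,y)$ be the group of periods of $F(x,\cdot,y)$. Let $\Lambda_s(x,y)$ be the set of $\rho$ for which (7) holds at $(s,x,y)$ for all $t$. Both are zero sets of continuous functions that depend measurably on $(x,y)$: take the supremum over $t$ of the relevant absolute difference. So both are measurable maps into the closed subsets of $\mathbb R$.

The map $P$ is $G$-invariant, hence constant by weak mixing. By Lemma 5, $\Lambda_s(x,y)$ is nonempty, so it is a coset of $P$. It remains to show that it depends on none of $x,y,s$.

*It does not depend on $x$.* By definition it does not depend on $x_s$. For $h\neq s$, apply Lemma 5 to $\{\tau_s,\tau_h,\tau_s\tau_h\}$. We have $r_{\tau_s\tau_h}=r_{\tau_s}+r_{\tau_h}$, and $\log J$ is additive in the same way. So flipping $x_h$ translates $F(x^{s:0},\cdot,y)$ and $F(x^{s:1},\cdot,y)$ by the same amount, which leaves $\Lambda_s$ unchanged. Kolmogorov's law applies.

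*It does not depend on $y$.* Apply Lemma 5 to the pmp action on $Y\times Y$ and the regular function $F(x,t,y)+iF(x,t,y')$. It shows that the cosets $\Lambda_s(x,y)$ and $\Lambda_s(x,y')$ meet, so they are equal.

*It does not depend on $s$.* By (1), $\log\omega(g,x^{s:1})-\log\omega(g,x^{s:0})=R_{gs}-R_s$. Invariance of $F$ therefore gives $\Lambda_{gs}(gx,gy)=\Lambda_s(x,y)$. ∎

**Proposition 8.** *The stable type is $\mathrm{III}$ if $L=\emptyset$. It is $\mathrm{III}_1$ in each of the following cases:*

1. *$L-L$ generates a dense subgroup of $\mathbb R$;*
2. *$R_h\to r\in\mathbb R$ and $\sum_h(R_h-r)^2=\infty$.*

*Proof.* Let $L=\emptyset$. Then we are in case (R), so (6) is available. Suppose $e^{u(x,y)}\,d\mu\,d\eta$ is an invariant measure, with $u$ finite. Then $\arctan(t+u(x,y))$ is regular, and (6) gives
$$R_h-R_s=u(x^{s:1,\,h:0},y)-u(x^{s:0,\,h:1},y).$$
Fix $s$ and a typical $y$. Choose $M$ so that $A=\{x:|u(x^{s:i},y)|\le M\text{ for }i=0,1\}$ has positive measure. By Lemma 6(i), $|R_h-R_s|\le2M$ for infinitely many $h$. This contradicts $L=\emptyset$.

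In cases 1 and 2, it suffices by weak mixing to show that no real regular $F$ depends on $t$. Given $r\in L$, let $s\to\infty$ in (7) with $R_s\to r$. By (4),
$$F(x,t+r,y)=F(x,t+\rho,y).\tag{8}$$
So every element of $L-L$ is a period of $F$. This settles case 1.

In case 2, put $a_h=R_h-r$. By (7) and (8), $F(x^{h:0},t,y)=F(x^{h:1},t+a_h,y)$. Hence
$$\nabla_hF(x,t,y)=-a_h\,\partial_tF(x^{h:1},t,y)+O(a_h^2).$$
Fix $t$, a typical $y$, and a cylinder $U$. Applying (4) on $X$ gives
$$\int_U\nabla_hF\,d\mu=-a_h\Big(\int_U\partial_tF\,d\mu+o(1)\Big).$$
Since $\sum_h v_ha_h^2=\infty$, (5) forces $\int_U\partial_tF\,d\mu=0$. As $U$ is arbitrary, $\partial_tF=0$. ∎

**Proof of Theorem 1(b).** We claim that the limit values of $p_h$ form an interval in $[0,1]$. The theorem follows from this claim:

* If the interval is nondegenerate, use case 1 of Proposition 8.
* If it is $\{0\}$ or $\{1\}$, then $L=\emptyset$.
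* If it is $\{\lambda\}$ with $0<\lambda<1$, then either case 2 applies or $\sum(p_h-\lambda)^2<\infty$. In the latter case, $\mu$ is equivalent to the invariant probability measure $(\lambda,1-\lambda)^G$.

Suppose the claim fails. Choose $c$ between two limit values so that $c$ is neither a value nor a limit value of $p$. Then $\inf_h|p_h-c|>0$, and $W=\{h:p_h<c\}$ is infinite with infinite complement. As in [VW, Proposition 4.1], formula (1) gives a constant $b\in(0,1)$ with
$$0<\int\sqrt{\omega(g,\cdot)}\,d\mu\le b^{|W\triangle gW|}\qquad(g\in G).\tag{9}$$
So $W$ is almost invariant. This is a contradiction if $G$ has one end.

Otherwise $G$ is abelian and has an element $a$ of infinite order. By almost invariance, the limits $e_\pm=\lim_{n\to\pm\infty}1_W(ga^n)$ exist and do not depend on $g$. Also, $1_W$ is constant on all but finitely many cosets of $\langle a\rangle$.

If $e_+=e_-$, it follows that $W$ is finite or cofinite, which is false. So $e_+\ne e_-$. Then $1_W$ is constant on no coset, so $\langle a\rangle$ has finite index. For $n\neq0$, the function $j\mapsto1_W(a^j)$ changes value along each residue class modulo $n$. Thus $|W\triangle a^nW|\ge|n|$, and
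$$|W\triangle ga^nW|\ge|n|-|W\triangle gW|.$$
Summing (9) over the finitely many cosets gives $\sum_g\sqrt{\omega(g,x)}<\infty$ a.e. The action is then dissipative, a contradiction. ∎

## 7. Proof of Proposition 2

If $\beta$ is a probability measure on $G$ and $a_g\ge0$ satisfy $\sum_g a_g=\Sigma(x)$, then Cauchy–Schwarz gives
$$\frac1{\Sigma(x)}\le\sum_{g\in\operatorname{supp}\beta}\frac{\beta(g)^2}{a_g}.\tag{10}$$
Strong conservativeness means, by definition, that for $a_g=\sum_k\beta(gk^{-1})\omega(k,x)$ the integral of the right side can be made arbitrarily small by the choice of $\beta$. So it implies $\Sigma=\infty$ a.e.

Under (U), formula (1) and Fatou's lemma give
$$\int\frac{d\mu}{\omega(g,\cdot)}\le\prod_h\Big(1+\frac{(p_h-p_{gh})^2}{v_{gh}}\Big)\le e^{\kappa_0\|c_g\|_2^2}.$$
In (10), take $a_g=\omega(g,x)$, and take $\beta(g)$ proportional to $e^{-\kappa_0\|c_g\|_2^2}$ on a finite set $D$. Then
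$$\int\frac{d\mu}\Sigma\le\Big(\sum_{g\in D}e^{-\kappa_0\|c_g\|_2^2}\Big)^{-1},$$
which tends to $0$ as $D\uparrow G$. ∎

## 8. Proof of Theorem 3

Let $\mathcal D$ be the space of functions $\gamma:G\to\mathbb R$ with $\gamma-g\gamma\in\ell^2(G)$ for all $g$. Every real $\ell^2$-cocycle $c$ has the form $c_g=\gamma-g\gamma$, with $\gamma(h)=c_h(h)$. So $H^1(G,\ell^2(G))=0$ if and only if $\mathcal D=\ell^2+\mathbb R$.

Suppose this equality holds. By Kakutani's theorem, the functions $h\mapsto\sqrt{\mu_h(i)}$ of any nonsingular Bernoulli action lie in $\mathcal D$. Hence $\sum_hd^2(\mu_h,\nu)<\infty$ for some probability measure $\nu$ on $\{0,1\}$. If $\nu$ has full support, then $\mu\sim\nu^G$. Otherwise $\mu$ is atomic. In neither case is the action of type III.

For the converse, we choose a bounded $\gamma\in\mathcal D$ and define $\mu$ by $R=\theta\gamma$, for a small $\theta\in(0,1]$. Then (U) holds with $\delta$ independent of $\theta$, and $\|c_g\|_2\le\theta\|\gamma-g\gamma\|_2$. In particular, the action is nonsingular.

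**Amenable groups** (compare [VW, BK, AK]). Enumerate $G=\{g_1,g_2,\dots\}$. Normalized indicators of large Følner sets give finitely supported unit vectors $\xi_n\ge0$ with
$$\xi_n^2\le2^{-n},\qquad \|\xi_n-g_k\xi_n\|_2^2\le2^{-n}\quad(k\le2^n).$$
The function $\gamma=(\sum_{n\ge1}\xi_n^2)^{1/2}$ tends to $0$ at infinity and is not in $\ell^2$. Moreover,
$$\|\gamma-g_k\gamma\|_2^2\le\sum_n\|\xi_n-g_k\xi_n\|_2^2\le2\log_2k+1.$$
For small $\theta$, Proposition 2 gives conservativeness. Case 2 of Proposition 8 then gives stable type $\mathrm{III}_1$.

**Nonamenable groups with $H^1\neq0$.** There are a finite set $Q\subset G$ and a constant $C$ such that
$$\|\xi\|^2\le C\sum_{s\in Q}\|\xi-s\xi\|^2\tag{11}$$
in the regular representation, and hence in all its multiples.

For any bounded $\gamma\in\mathcal D$, the action is not dissipative once $\theta$ is small (compare [VW, §5]). Indeed, the Koopman representation of a dissipative action is a multiple of the regular representation. Applying (11) to the constant function $1$ would give
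$$1\le2C\sum_{s\in Q}\Big(1-\int\sqrt{\omega(s,\cdot)}\,d\mu\Big),$$
whereas the right side is $O(\theta^2)$ by (1). It remains to choose $\gamma$.

*Suppose $G$ has one end.* Take $f\in\mathcal D\setminus(\ell^2+\mathbb R)$, and let $f_n$ be its truncation to $[-n,n]$. Then $|f_n-gf_n|\le|f-gf|$. If every $f_n$ were a constant plus some $\xi_n\in\ell^2$, the $\xi_n$ would be bounded in $\ell^2$ by (11). A weak limit would then give $f\in\ell^2+\mathbb R$. So some $\gamma=f_n$ lies outside $\ell^2+\mathbb R$, and Theorem 1(b) gives stable type $\mathrm{III}_1$.

*Suppose $G$ has an almost invariant set $W$ that is neither finite nor cofinite.* Put $M=4C\sum_{s\in Q}|W\triangle sW|$. Every right translate $Wk$ satisfies $|Wk\triangle gWk|=|W\triangle gW|$. So by (11), if $Wk$ differs from $W$ or from $G\setminus W$ by a finite set, that set has at most $M$ elements.

Take a finite set $A$ with more than $M$ points in each of $W$ and $G\setminus W$. By almost invariance, $1_W$ is constant on $Ak^{-1}$ for all but finitely many $k$. For such a $k$, the set $Wk$ contains $A$ or misses it. It therefore differs from both $W$ and $G\setminus W$ in more than $M$ points, and hence in infinitely many.

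It follows that $\gamma=1_W+\sqrt2\,1_{Wk}\in\mathcal D$ takes at least three of the values $0,1,\sqrt2,1+\sqrt2$ infinitely often. So $L-L$ contains $\theta$ and $\sqrt2\,\theta$, and case 1 of Proposition 8 gives stable type $\mathrm{III}_1$. ∎
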